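\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pf}[1]{\medskip\noindent{\it #1: \ }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\field}{{\bf k}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tb}{\tilde{\beta}}
\DeclareMathOperator{\lk}{lk}

\title{Barcodes and Betti numbers of flag complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Extremal problems for the homology of flag complexes and of their filtrations
are considered. It is proved that the number of bars in degree $k-1$ of a
filtration of flag complexes on $n$ vertices never exceeds the top Betti
number of the $k$-partite Tur\'an complex. This determines, in every degree,
the maximum size of the Vietoris--Rips barcode of an $n$-point metric space.
It is further proved that the lower bounds of Chong and Nevo on the face
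numbers of a flag complex in terms of its top Betti number hold for each of
its Betti numbers. Finally, the graded Betti numbers of a flag complex are
shown to be dominated by a convex combination of those of complete
multipartite complexes, which yields the sharp bound $1794^{n/9}$ on their sum.
\end{abstract}

\section{Introduction}

This paper deals with the amount of homology that a flag complex can carry,
and with the amount that can be created while a flag complex grows. For
growing complexes we find, in every degree, the largest possible number of
bars in the barcode, thereby solving a problem left open by Beers and Botnan
\cite{BB}. For a single complex we free the lower bound theorem of Chong and
Nevo \cite{CN} from its hypothesis on the dimension, and we determine the
exponential growth rate of the largest total Betti number of an edge ideal.

A simplicial complex is {\em flag} if every set of vertices that are pairwise
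joined by edges is a face. In other words, all of its {\em missing faces}
(minimal non-faces) have two elements. This condition makes homology
expensive. In general $k+1$ vertices suffice to produce homology in degree
$k-1$, but Meshulam \cite{Mesh} showed that a flag complex with homology in
that degree has at least as many faces of each dimension as the boundary of
the $k$-dimensional cross-polytope. Goff, Klee, and Novik \cite{GKN} obtained
the corresponding sharp bounds for the top homology of complexes whose missing
faces have bounded size. Kozlov \cite{Koz} proved that among flag complexes on
$n$ vertices, the $(k-1)$st Betti number is maximized by the {\em Tur\'an
complex} $T(n,k)$, the join of $k$ discrete sets of nearly equal sizes. We
denote this maximum by $t(n,k)$. It is roughly $(n/k-1)^k$.

Flag complexes often come in increasing families. The principal example is the
{\em Vietoris--Rips filtration} of a finite metric space, whose member at
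scale $\varepsilon$ consists of all subsets of diameter at most $\varepsilon$.
The homology of such a family is recorded by its {\em barcode}, which has one
interval, or {\em bar}, for each independent class that is born at some stage.
How many bars can there be? Old classes may die before new ones are born, so
the number of bars can be much larger than the Betti number of every member of
the family, and Kozlov's theorem does not bound it.

Beers and Botnan \cite{BB} showed that the maximum in degree one is $t(n,2)$.
In degree $k-1\geq 2$ they proved that the maximum is $t(n,k)$ for filtrations
that add one edge at a time and stop when they have as many edges as $T(n,k)$.
For arbitrary filtrations the problem remained open. The only general bound we
are aware of is the dimension $\binom{n-1}{k}$ of the space of all cycles,
which for large $n$ exceeds $t(n,k)$ by a factor of about $k^k/k!$. Our main
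result, Theorem~\ref{main-bars}, shows that the answer is always $t(n,k)$. It
also bounds the number of bars in terms of the number of edges, triangles, and
so on.

Bounds of the latter kind were first considered by Chong and Nevo \cite{CN},
who gave a quantitative form of Meshulam's theorem for top homology. They
showed that the face numbers of a $(k-1)$-dimensional flag complex are at
least those of an explicit $k$-colorable complex with the same top Betti
number. Meshulam's theorem needs no assumption on the dimension, and it is
natural to ask whether the same is true of this refinement.
Theorem~\ref{main-CN} gives a positive answer.

A related question concerns the graded Betti numbers of the Stanley--Reisner
ring of a flag complex on $n$ vertices, that is, of the quotient by an edge
ideal. Adamaszek \cite{Ad} bounded their sum by
$(1+4^{1/5})^n\approx 2.320^n$, while joins of nine-point sets give
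$1794^{n/9}\approx 2.299^n$. Theorem~\ref{main-graded} closes this gap in
favor of the examples.

All three proofs, like that of \cite[Theorem 3.1]{GKN}, use
missing faces and the
Mayer--Vietoris sequence of a star and its antistar.
For a missing edge we use a homological form of Zykov's
symmetrization \cite{Zyk}, which Kozlov \cite{Koz} applied to the Betti numbers
of a single complex. A filtration poses a new difficulty, since it may end in a
simplex, where there is no missing face to work with. We overcome it by showing
that the edge that arrives last can then be turned into a missing edge at no
cost.

Section 2 collects the definitions and one basic inequality. Barcodes are
treated in Section 3, the theorem of Chong and Nevo in Section 4, and graded
Betti numbers in Section 5. Apart from the discussion of equality in Section 4,
each of these three sections relies only on Section 2.

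\section{Preliminaries}

We begin by fixing notation for complexes and filtrations. For background on
persistent homology see \cite{ZC}.

A {\em simplicial complex} $\Delta$ is a family of subsets of a finite set that
is closed under taking subsets. We allow both the complex $\{\emptyset\}$ and
the {\em void} complex, which has no faces at all, and we regard both as flag.
The vertex set of $\Delta$ is denoted by $V(\Delta)$, the number of its
$j$-element faces by $f_{j-1}(\Delta)$, and its $f$-polynomial by
$f(\Delta,x)=\sum_{F\in\Delta}x^{|F|}$. Inequalities between polynomials are
understood coefficientwise.

For a set $W$, the {\em restriction} $\Delta[W]$ consists of the faces
contained in $W$, and $\Delta_{-W}$ consists of the faces disjoint from $W$.
For a set $F$, the {\em link} of $F$ is
$$
\lk_\Delta F=\{G \ : \ G\cap F=\emptyset, \ G\cup F\in\Delta\}.
$$
It is void if $F\notin\Delta$. Restrictions and links of flag complexes are
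flag, and the link of a face in a flag complex is a restriction of that
complex.

Homology is reduced and has coefficients in a fixed field $\field$. It is
computed from the chain complex that has one basis element for each face, the
empty face included. Thus the void complex has no homology, and
$\tilde{H}_{-1}(\Delta)$ is nonzero only for $\Delta=\{\emptyset\}$, in which
case it is $\field$. We write $\tb_j(\Delta)=\dim_\field\tilde{H}_j(\Delta)$.
For any $v$, the faces that contain $v$ span the quotient of the chain complex
of $\Delta$ by that of $\Delta_{-v}$. This gives a long exact sequence
\begin{equation} \label{MV}
\cdots\to\tilde{H}_j(\Delta_{-v})\to\tilde{H}_j(\Delta)\to
\tilde{H}_{j-1}(\lk_\Delta v)\to\tilde{H}_{j-1}(\Delta_{-v})\to\cdots,
\end{equation}
which is natural with respect to inclusions of complexes. It is a form of the
Mayer--Vietoris sequence for the star and the antistar of $v$.

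The {\em join} $\Delta\ast\Gamma$ of complexes on disjoint vertex sets consists
of all unions of a face of $\Delta$ and a face of $\Gamma$. By the K\"unneth
formula, $\tb_{j}(\Delta\ast\Gamma)=\sum_{p+q=j-1}\tb_p(\Delta)\tb_q(\Gamma)$.
The {\em complete multipartite complex} $K(m_1,\ldots,m_k)$ is the join of
discrete sets, called its {\em parts}, of sizes $m_1,\ldots,m_k\geq1$. Its
$f$-polynomial is $\prod_i(1+m_ix)$, and its only possibly nonzero Betti number
is $\tb_{k-1}=\prod_i(m_i-1)$. For $n\geq k$, the Tur\'an complex $T(n,k)$ is
the one whose part sizes $n_1,\ldots,n_k$ add up to $n$ and differ by at most
one. We set
$$
t(n,k):=\prod_{i=1}^k(n_i-1),
$$
and $t(n,k):=0$ for $n<k$. Moving a vertex from a large part to a small one
shows that, for positive integers $m_i$,
\begin{equation} \label{balance}
m_1+\cdots+m_k\leq n \quad\mbox{implies}\quad \prod_{i=1}^k(m_i-1)\leq t(n,k).
\end{equation}
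If $n\geq 2k$, then equality holds only for the part sizes of $T(n,k)$.

A {\em filtration} $\F$ is a chain of complexes
$\Delta_0\subseteq\Delta_1\subseteq\cdots\subseteq\Delta_T$, extended by
$\Delta_s=\Delta_T$ for $s>T$. We say that $\F$ {\em ends in} $\Delta_T$, and
we call $\F$ {\em flag} if every $\Delta_s$ is flag. Any number of vertices and
edges may be added in one step. The filtrations $\F_{-v}$ and $\lk_\F F$ are
defined termwise.

The direct sum $M_j(\F):=\bigoplus_{s\geq0}\tilde{H}_j(\Delta_s)$ is a finitely
generated graded $\field[z]$-module, where $z$ acts by the maps induced by the
inclusions $\Delta_s\subseteq\Delta_{s+1}$. It is therefore a direct sum of
nonzero cyclic graded modules. Each summand lives on an interval of indices,
and these intervals are the {\em bars} of $\F$ in degree $j$. Their number is
$$
b_j(\F):=\dim_\field M_j(\F)/zM_j(\F),
$$
which is also the smallest size of a generating set of $M_j(\F)$, homogeneous
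or not. For the constant filtration with all terms equal to $\Delta$, this
number is $\tb_j(\Delta)$.

\begin{lemma} \label{subadd}
For every filtration $\F$ and all $v$ and $j$,
$$
b_j(\F)\leq b_j(\F_{-v})+b_{j-1}(\lk_\F v).
$$
In particular, $\tb_j(\Delta)\leq\tb_j(\Delta_{-v})+\tb_{j-1}(\lk_\Delta v)$
for every complex $\Delta$.
\end{lemma}

\pf{Proof}
By (\ref{MV}), the module $M_j(\F)$ is an extension of a submodule of
$M_{j-1}(\lk_\F v)$ by a quotient of $M_j(\F_{-v})$. Since $\field[z]$ is a
principal ideal domain, every submodule and every quotient of a module
generated by $r$ elements is again generated by $r$ elements.
\qed

\section{Counting bars}

In this section we prove our main result.

\begin{theorem} \label{main-bars}
Let $\F$ be a flag filtration that ends in a complex $\Delta$ with $n$
vertices. Let $k\geq1$, and let $a=b_{k-1}(\F)$ be the number of its bars in
degree $k-1$.
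\begin{enumerate}
\item We have $a\leq t(n,k)$.
\item If $a>0$, then $f_{j-1}(\Delta)\geq\binom{k}{j}(\sqrt[k]{a}+1)^j$ for all
$1\leq j\leq k$.
\end{enumerate}
\end{theorem}

\noindent
Part 1 was known for constant filtrations \cite{Koz, BB}, and in the two cases
from \cite{BB} described in the introduction. Part 2 was known for constant
filtrations of dimension $k-1$ \cite[Theorem 1.5]{CN}.

Fix $k$ and $j$ with $1\leq j\leq k$. Following Motzkin and Straus \cite{MS}
and S\'os and Straus \cite{SS}, we put real weights on the vertices. For a flag
filtration $\F$ ending in $\Delta$ and a vector $m=(m_v)_{v\in V(\Delta)}$,
define
\begin{eqnarray*}
B(\F,m)&:=&\sum_{F\in\Delta} b_{k-1-|F|}(\lk_\F F)\prod_{v\in F}(m_v-1),\\
N(\F,m)&:=&\sum_{F\in\Delta,\ |F|=j}\ \prod_{v\in F}m_v.
\end{eqnarray*}
We call $m$ {\em admissible} if $m_v\geq1$ for all $v$. If all weights equal
one, then $B=b_{k-1}(\F)$ and $N=f_{j-1}(\Delta)$. The definition of $B$ is
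modeled on the formula of Bj\"orner, Wachs, and Welker \cite{BWW} for the
homology of a complex in which each vertex $v$ is replaced with $m_v$ copies,
although we do not need that formula.

A complex with homology in degree $k-1-|F|$ has a face with $k-|F|$ elements.
Consequently,
\begin{equation} \label{support}
b_{k-1-|F|}(\lk_\F F)\neq0 \quad\mbox{only if $F$ lies in a $k$-element face of
$\Delta$.}
\end{equation}

The proof consists of simplifying the pair $(\F,m)$ without decreasing $B$ or
increasing $N$. The first of our two lemmas does so when $\Delta$ has a missing
edge.

\begin{lemma} \label{missing-edge}
Let $\F$ be a flag filtration ending in $\Delta$, let $m$ be admissible, and
let $\{u,v\}$ be a missing edge of $\Delta$. Then there are a vertex
$w\in\{u,v\}$ and admissible weights $m'$ on $V(\Delta)-w$ such that
$$
B(\F_{-w},m')\geq B(\F,m) \quad\mbox{and}\quad N(\F_{-w},m')=N(\F,m).
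$$
If $j=1$ and $m$ is integral, then $m'$ can be chosen integral.
\end{lemma}

\pf{Proof}
We first show that a vertex of weight zero can be deleted. Suppose that
$\bar m_w=0$ and that the restriction $m'$ of $\bar m$ to $V(\Delta)-w$ is
admissible. Clearly $N(\F,\bar m)=N(\F_{-w},m')$. Pairing each face $F$ of
$\Delta_{-w}$ with $F\cup w$, whose link is void if it is not a face, we get
$$
B(\F,\bar m)=\sum_{F\in\Delta_{-w}}
\Big(b_{k-1-|F|}(\lk_\F F)-b_{k-2-|F|}(\lk_\F(F\cup w))\Big)
\prod_{y\in F}(m'_y-1).
$$
Apply Lemma~\ref{subadd} to the filtration $\lk_\F F$ and the vertex $w$. It
shows that the difference in parentheses is at most
$b_{k-1-|F|}(\lk_{\F_{-w}}F)$. The products are non-negative, and so
\begin{equation} \label{delete}
B(\F,\bar m)\leq B(\F_{-w},m').
\end{equation}

It remains to bring the weight of $u$ or of $v$ down to zero. Every face of
$\Delta$ meets $\{u,v\}$ in $\emptyset$, $\{u\}$, or $\{v\}$. Hence, with all
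other weights fixed, $B$ and $N$ are affine functions of the pair $(m_u,m_v)$:
$$
B=B_0+B_um_u+B_vm_v, \qquad N=N_0+N_um_u+N_vm_v.
$$
Here $N_u$ is positive if $u$ lies in a $j$-element face and is zero otherwise,
and similarly for $N_v$.

Suppose that $N_u=0$. As $j\leq k$, the vertex $u$ lies in no $k$-element face,
and (\ref{support}) gives $B_u=0$. Replacing $m_u$ with $0$ then changes
neither $B$ nor $N$, and (\ref{delete}) applies with $w=u$. The case $N_v=0$ is
symmetric.

Now suppose that $N_u$ and $N_v$ are positive. We may assume that
$B_u/N_u\geq B_v/N_v$. Set
$$
\bar m_u=m_u+m_v\frac{N_v}{N_u}, \qquad \bar m_v=0,
$$
and keep the other weights. Then $\bar m_u\geq1$, the value of $N$ is
unchanged, and $B$ grows by $m_v(B_uN_v/N_u-B_v)\geq0$. Thus (\ref{delete})
applies with $w=v$. If $j=1$, then $N_u=N_v=1$, so integral weights remain
integral.
\qed

A non-void flag complex without missing edges is a simplex, and the second
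lemma handles this case.

\begin{lemma} \label{last-edge}
Let $\F$ be a flag filtration that ends in the full simplex $\Delta$ on an
$r$-element set $V$, and let $m$ be admissible.
\begin{enumerate}
\item If $r<k$, then $B(\F,m)=0$. If $r=k$, then
$B(\F,m)=\prod_{v\in V}(m_v-1)$.
\item If $r>k$, then there is a flag filtration $\F'$, ending in a complex with
vertex set $V$ and with one edge fewer than $\Delta$, such that
$B(\F',m)\geq B(\F,m)$ and $N(\F',m)\leq N(\F,m)$.
\end{enumerate}
\end{lemma}

\pf{Proof}
The case $r<k$ follows from (\ref{support}). Let $r=k$. If $F\neq V$, then each
term of $\lk_\F F$ has at most one face of dimension $k-1-|F|$, namely $V-F$.
This face is nonempty, so it is not a cycle, and $F$ contributes nothing to
$B$. The link of $V$ is void until $V$ becomes a face, and it equals
$\{\emptyset\}$ from then on. It thus has exactly one bar in degree $-1$, which
proves Part 1.

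Let $r>k$, so that $r\geq2$, and let $s_0$ be the first index with
$\Delta_{s_0}=\Delta$. There is an edge $e$ of $\Delta$ that belongs to no
$\Delta_s$ with $s<s_0$. Indeed, if $s_0=0$, then any edge will do. If $s_0>0$,
then $\Delta_{s_0-1}$ is flag and differs from $\Delta$, so it cannot contain
all edges of $\Delta$. Define $\F'$ by
$$
\Delta'_s:=\{G\in\Delta_s \ : \ e\not\subseteq G\}.
$$
This is a flag filtration, and $N(\F',m)\leq N(\F,m)$.

Consider $F\subseteq V$ with $|F|\leq k$ and the inclusions
$\lk_{\Delta'_s}F\subseteq\lk_{\Delta_s}F$. For $s<s_0$ they are equalities.
For $s\geq s_0$ the larger complex is the simplex on the nonempty set $V-F$,
and so it has no homology. Therefore the induced map
$$
M_{k-1-|F|}(\lk_{\F'}F)\to M_{k-1-|F|}(\lk_\F F)
$$
is onto, and $b_{k-1-|F|}(\lk_{\F'}F)\geq b_{k-1-|F|}(\lk_\F F)$. This includes
the sets $F\supseteq e$, for which both sides vanish. Sets with more than $k$
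elements contribute to neither sum. Since $m$ is admissible, we conclude that
$B(\F',m)\geq B(\F,m)$.
\qed

\pf{Proof of Theorem \ref{main-bars}}
We may assume that $a>0$. Fix $1\leq j\leq k$ and give every vertex weight one,
so that $B=a$ and $N=f_{j-1}(\Delta)$. Apply Lemma~\ref{missing-edge} whenever
the last complex of the filtration has a missing edge. Apply Part 2 of
Lemma~\ref{last-edge} whenever it is a simplex with more than $k$ vertices.
Each step lowers the total number of vertices and edges, so the process stops,
and it stops at a simplex with $r\leq k$ vertices.

At this point $B\geq a>0$, and Part 1 of Lemma~\ref{last-edge} forces $r=k$.
The final weights $m_1,\ldots,m_k\geq1$ thus satisfy
\begin{equation} \label{final}
\prod_{i=1}^k(m_i-1)\geq a \quad\mbox{and}\quad
\sum_{|J|=j}\ \prod_{i\in J}m_i\leq f_{j-1}(\Delta),
\end{equation}
where $J$ ranges over subsets of $\{1,\ldots,k\}$. For $j=1$ the weights are
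integers with sum at most $n$, and Part 1 follows from (\ref{balance}).

For Part 2, let $\mu=(m_1\cdots m_k)^{1/k}$. By (\ref{final}) and the
inequality of arithmetic and geometric means,
$$
\frac{1+\sqrt[k]{a}}{\mu}\leq
\Big(\prod_{i=1}^k\frac{1}{m_i}\Big)^{1/k}+
\Big(\prod_{i=1}^k\frac{m_i-1}{m_i}\Big)^{1/k}\leq
\frac1k\sum_{i=1}^k\Big(\frac{1}{m_i}+\frac{m_i-1}{m_i}\Big)=1.
$$
The $\binom kj$ products in the second inequality of (\ref{final}) have
geometric mean $\mu^j$. Hence
$f_{j-1}(\Delta)\geq\binom kj\mu^j\geq\binom kj(\sqrt[k]{a}+1)^j$.
\qed

Three comments on the theorem are in order.

\smallskip\noindent{\bf 1.} Both parts are sharp. For $n\geq k$, put distance
$2$ between vertices in the same part of $T(n,k)$ and distance $1$ between
vertices in different parts. The Vietoris--Rips filtration of this metric space
passes through $T(n,k)$, so it has $t(n,k)$ bars in degree $k-1$. Thus $t(n,k)$
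is exactly the largest number of bars in degree $k-1$ in the Vietoris--Rips
barcode of an $n$-point metric space. In Part 2, the constant filtration
$K(m,\ldots,m)$ with $k$ parts of size $m\geq2$ gives equality for all $j$ at
once.

\smallskip\noindent{\bf 2.} The theorem also controls the barcode as a whole.
By convexity, every positive integer $m$ satisfies $m-1\leq4(4/3)^{m-5}$ and
$m-1\leq4(5/4)^{m-5}$. Multiplying over the parts of $T(n,k)$ gives
$$
t(n,k)\leq 4^{n/5}\min\left\{\Big(\frac{243}{256}\Big)^{k-n/5},\
\Big(\frac{3125}{4096}\Big)^{n/5-k}\right\}.
$$
Summing two geometric series, we see that a flag filtration on $n$ vertices has
fewer than $24\cdot4^{n/5}$ bars in all non-negative degrees together. The
single complex $K(5,\ldots,5)$ already has $4^{n/5}$.

\smallskip\noindent{\bf 3.} An equally explicit answer for complexes with
larger missing faces would be hard to obtain. A $2$-dimensional complex has no
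missing faces of dimension above two precisely when it does not contain the
boundary of a tetrahedron, and its second Betti number is $f_2-O(n^2)$. Hence,
even for constant filtrations, the question contains Tur\'an's tetrahedron
problem.

\section{The lower bound theorem in every degree}

For a single complex, Part 2 of Theorem~\ref{main-b%
ars} can be replaced with a finer, integral bound. Stating it requires a few
definitions.

A complex is {\em $k$-colorable} if its vertices can be colored with $k$ colors
so that no face contains two vertices of the same color. For $k\geq1$, consider
the $k$-element sets of positive integers whose elements are distinct modulo
$k$. Order them so that $F$ precedes $G$ when the largest element of their
symmetric difference lies in $G$. For $a\geq1$, let $C_k(a)$ be the complex
generated by the first $a$ of these sets, and put $C_0(1):=\{\emptyset\}$. Then
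$C_k(a)$ is $k$-colorable, and $C_k(a)\subseteq C_k(a')$ for $a\leq a'$. For a
complex $\Sigma$ of dimension at most $k-1$, define
$$
P_k(\Sigma,x):=\sum_{F\in\Sigma}x^{|F|}(1+x)^{k-|F|}.
$$
This is the $f$-polynomial of a $(k-1)$-dimensional complex whose $h$-numbers
are the face numbers of $\Sigma$.

\begin{theorem} \label{main-CN}
Let $\Delta$ be a flag complex of any dimension, and let $k\geq1$.
\begin{enumerate}
\item If $\tb_{k-1}(\Delta)\geq a\geq1$, then $f(\Delta,x)\geq P_k(C_k(a),x)$.
\item If $n\geq2k$ and $\tb_{k-1}(\Delta)\geq t(n,k)$, then
$f(\Delta,x)\geq f(T(n,k),x)$. If, in addition, $f_0(\Delta)=n$, then $\Delta$
is isomorphic to $T(n,k)$.
\end{enumerate}
\end{theorem}

\noindent
The case $a=1$ is Meshulam's theorem \cite{Mesh}. Under the assumption
$\dim\Delta=k-1$, the theorem is due to Chong and Nevo
\cite[Theorem 1.3 and Corollary 1.4]{CN}, who write the coefficients of
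$P_k(C_k(a),x)$ in terms of canonical representations. Without that assumption,
sharp bounds were known for the number of vertices \cite{Koz, BB} and of edges
\cite{BB}.

We need the following consequence of the theorem of Frankl, F\"uredi, and Kalai
\cite{FFK}.

\begin{lemma} \label{FFK}
If $\Sigma$ is a $k$-colorable complex with $f_{k-1}(\Sigma)\geq a\geq1$, then
$f(\Sigma,x)\geq f(C_k(a),x)$, and hence $P_k(\Sigma,x)\geq P_k(C_k(a),x)$.
\end{lemma}

The proof of Part 1 follows Frohmader \cite{Fro}, and Chong and Nevo, in
splitting $\Delta$ into the star of one vertex and cones over links of its
non-neighbors. What differs is the choice of that vertex. Below the top degree,
Betti numbers can increase under restriction, so we maximize over all
restrictions of all vertex links. The number of colors is then governed by the
degree of the homology and not by the dimension of $\Delta$.

\pf{Proof of Theorem \ref{main-CN}, Part 1}
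We use induction on $k$, starting at $k=0$. In that case $\Delta=\{\emptyset\}$
and $a=1$, and both polynomials equal $1$.

Let $k\geq1$, so that $\Delta$ has a vertex. Choose a vertex $v_0$ and a
restriction $L_0$ of $\lk_\Delta v_0$ for which $c_0:=\tb_{k-2}(L_0)$ is as
large as possible. Let $v_1,\ldots,v_q$ be the vertices that form a missing
edge with $v_0$, listed in any order. Set
$$
\Delta^{i}:=\Delta_{-\{v_{i+1},\ldots,v_q\}} \quad\mbox{for } 0\leq i\leq q,
$$
and for $1\leq i\leq q$ set $L_i:=\lk_{\Delta^i}v_i$ and
$c_i:=\tb_{k-2}(L_i)$. Each $L_i$ is a restriction of $\lk_\Delta v_i$, and so
$c_i\leq c_0$.

Since $\Delta$ is flag, $\Delta^0$ is the cone over $\lk_\Delta v_0$, and it
has no homology. Applying Lemma~\ref{subadd} to $v_q,\ldots,v_1$ in turn gives
\begin{equation} \label{sum-c}
a\leq\tb_{k-1}(\Delta)\leq c_1+\cdots+c_q.
\end{equation}
In particular, $c_0\geq1$. Let $I=\{i\geq1 : c_i>0\}$. Counting the faces added
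at each step and using the inductive hypothesis for the flag complexes $L_i$,
we obtain
\begin{eqnarray}
f(\Delta,x)&=&(1+x)f(\lk_\Delta v_0,x)+x\sum_{i=1}^qf(L_i,x) \nonumber\\
&\geq&(1+x)P_{k-1}(C_{k-1}(c_0),x)+x\sum_{i\in I}P_{k-1}(C_{k-1}(c_i),x).
\label{count}
\end{eqnarray}

Now build a complex $\Sigma$ from $C_{k-1}(c_0)$ by adding, for each $i\in I$,
the cone with a new apex $w_i$ over the subcomplex $C_{k-1}(c_i)$. Giving all
the $w_i$ one new color shows that $\Sigma$ is $k$-colorable. By (\ref{sum-c}),
it has $\sum_{i\in I}c_i\geq a$ faces with $k$ elements. The expression in
(\ref{count}) is exactly $P_k(\Sigma,x)$, and Lemma~\ref{FFK} finishes the
proof.
\qed

\pf{Proof of Theorem \ref{main-CN}, Part 2}
Let $n_1,\ldots,n_k\geq2$ be the part sizes of $T(n,k)$. The facets of
$C_k(t(n,k))$ are the subsets of $\{1,\ldots,n-k\}$ that contain one element
from each residue class modulo $k$. This complex is thus
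$K(n_1-1,\ldots,n_k-1)$, and
$$
P_k(C_k(t(n,k)),x)=\prod_{i=1}^k\big((1+x)+(n_i-1)x\big)=f(T(n,k),x).
$$
The inequality now follows from Part 1.

Assume that $f_0(\Delta)=n$. We argue by induction on $k$. If $k=1$, then
$\Delta$ has $n$ components and is discrete. For $k\geq2$, keep the notation of
Part 1 and let $p=f_0(\lk_\Delta v_0)$, so that $n=p+q+1$. By
Theorem~\ref{main-bars} for constant filtrations, $c_0\leq t(p,k-1)$. Together
with (\ref{sum-c}) and (\ref{balance}), this gives
$$
0<t(n,k)\leq\tb_{k-1}(\Delta)\leq c_1+\cdots+c_q\leq q\cdot t(p,k-1)\leq t(n,k).
$$
Hence equality holds throughout, $p\geq2(k-1)$, and $c_1=t(p,k-1)$.

The complex $L_1$ is a restriction of $\lk_\Delta v_0$. A flag complex with
$p'<p$ vertices has $\tb_{k-2}\leq t(p',k-1)<t(p,k-1)$, and so
$L_1=\lk_\Delta v_0$. By the inductive hypothesis this link is isomorphic to
$T(p,k-1)$. Any of $v_1,\ldots,v_q$ could have been listed first, so each of
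them is adjacent to every vertex of $\lk_\Delta v_0$. As $\Delta$ is flag,
$$
\Delta=(\lk_\Delta v_0)\ast Y, \quad\mbox{where } Y=\Delta[\{v_0,\ldots,v_q\}].
$$
Therefore $q\cdot t(p,k-1)=\tb_{k-1}(\Delta)=t(p,k-1)\,\tb_0(Y)$, which means
that $Y$ is discrete. Thus $\Delta$ is complete $k$-partite, and the equality
case of (\ref{balance}) identifies it with $T(n,k)$.
\qed

We do not know whether Part 1 of Theorem~\ref{main-CN} remains true when $a$ is
the number of bars in degree $k-1$ of a flag filtration ending in $\Delta$.
Theorem~\ref{main-bars} shows that it does when $a$ is a $k$th power.

\section{Graded Betti numbers of flag complexes}

We now turn to the Stanley--Reisner ring $\field[\Delta]$. By Hochster's
formula \cite{Hoch}, its graded Betti numbers over the polynomial ring on
$V(\Delta)$ are
\begin{equation} \label{Hochster}
\beta_{i,j}(\Delta)=\sum_{W\subseteq V(\Delta),\ |W|=j}\tb_{j-i-1}(\Delta[W]).
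\end{equation}
Their sum over all $i$ and $j$ is denoted by $\beta(\Delta)$.

\begin{theorem} \label{main-graded}
Let $\Delta$ be a $(d-1)$-dimensional flag complex with $n\geq1$ vertices.
\begin{enumerate}
\item There are complete multipartite complexes $K_1,\ldots,K_r$, each with $n$
vertices and at most $d$ parts, and positive numbers
$\lambda_1,\ldots,\lambda_r$ with sum one, such that
$$
f(\Delta,x)=\sum_{l=1}^r\lambda_lf(K_l,x) \quad\mbox{and}\quad
\beta_{i,j}(\Delta)\leq\sum_{l=1}^r\lambda_l\beta_{i,j}(K_l)
\quad\mbox{for all $i,j$.}
$$
\item We have $\beta(\Delta)\leq1794^{n/9}$, and $K(9,\ldots,9)$ attains this
bound.
\end{enumerate}
\end{theorem}

\noindent
The statement about face numbers alone goes back to Bollob\'as \cite{Bol}, and
the symmetrization of the Betti numbers of $\Delta$ itself to Kozlov
\cite{Koz}. The point of Part 1 is that one convex combination works for the
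whole Betti table. For this we need the inequality behind symmetrization with
explicit coefficients, so that it can be averaged over restrictions.

Let $X$ be a complex with non-void subcomplexes $L$ and $L'$. For $p,q\geq0$,
let $X(p,q)$ be obtained from $X$ by adding $p$ cones over $L$ and $q$ cones
over $L'$, all with distinct new apices.

\begin{lemma} \label{convex}
For all $p,q\geq0$ and all $j$,
$$
(p+q)\,\tb_j(X(p,q))\leq p\,\tb_j(X(p+q,0))+q\,\tb_j(X(0,p+q)).
$$
\end{lemma}

\pf{Proof}
We may assume that $p,q\geq1$. Put $\ell=\tb_{j-1}(L)$ and
$\ell'=\tb_{j-1}(L')$. For $s\geq1$, sending the last apex to the first one
retracts $X(s+1,0)$ onto $X(s,0)$. The sequence (\ref{MV}) for the last apex
therefore breaks into short exact sequences, and
$\tb_j(X(s+1,0))=\tb_j(X(s,0))+\ell$. Combining this with Lemma~\ref{subadd},
we get
$$
\tb_j(X(p,q))\leq\tb_j(X(p,0))+q\ell'=\tb_j(X(p+q,0))+q(\ell'-\ell).
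$$
Symmetrically, $\tb_j(X(p,q))\leq\tb_j(X(0,p+q))+p(\ell-\ell')$. Now add $p$
times the first inequality to $q$ times the second.
\qed

\pf{Proof of Theorem \ref{main-graded}, Part 1}
Call two vertices {\em twins} if they have the same link. This is an
equivalence relation, and distinct twins are non-adjacent. Between two classes,
either all edges are present or none are. We use induction on the number of
classes. If every two distinct classes are adjacent, then $\Delta$ is complete
$d$-partite and there is nothing to prove.

Otherwise, let $U$ and $U'$ be non-adjacent classes of sizes $p$ and $q$, and
let $L$ and $L'$ be the links of their vertices. Both are restrictions of
$X:=\Delta_{-(U\cup U')}$, and $\Delta=X(p,q)$. Set $\Gamma=X(p+q,0)$ and
$\Gamma'=X(0,p+q)$, using $U\cup U'$ as the set of apices in both cases. These
complexes are flag, and they have $n$ vertices and dimension at most $d-1$. In
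each of them the elements of $U\cup U'$ are twins, and twins in $V(X)$ remain
twins. Both therefore have fewer classes than $\Delta$.

Let $\lambda=p/(p+q)$. From $f(X(p,q),x)=f(X,x)+px\,f(L,x)+qx\,f(L',x)$ we see
that
$$
f(\Delta,x)=\lambda f(\Gamma,x)+(1-\lambda)f(\Gamma',x).
$$
Next, fix $Y\subseteq V(X)$ and $1\leq c\leq p+q$, and let $Z$ range over the
$c$-element subsets of $U\cup U'$. Lemma~\ref{convex}, applied to $X[Y]$,
$L[Y]$, and $L'[Y]$, shows that in every degree $h$,
$$
\tb_h(\Delta[Y\cup Z])\leq\frac{|Z\cap U|}{c}\,\tb_h(\Gamma[Y\cup Z])+
\frac{|Z\cap U'|}{c}\,\tb_h(\Gamma'[Y\cup Z]).
$$
The two Betti numbers on the right do not depend on $Z$, and the average of
$|Z\cap U|/c$ over all $Z$ is $\lambda$. For $Z=\emptyset$ the three
restrictions coincide. Summing over $Z$ and $Y$ and using (\ref{Hochster}), we
find that
$$
\beta_{i,j}(\Delta)\leq\lambda\beta_{i,j}(\Gamma)+(1-\lambda)\beta_{i,j}(\Gamma')
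\quad\mbox{for all $i,j$.}
$$
The inductive hypothesis for $\Gamma$ and $\Gamma'$ now gives the result.
\qed

\pf{Proof of Theorem \ref{main-graded}, Part 2}
By Part 1, it suffices to consider $\Delta=K(m_1,\ldots,m_k)$. By
(\ref{Hochster}) and the K\"unneth formula, $\beta(\Delta)=\prod_ig(m_i)$,
where
$$
g(m)=1+\sum_{w=1}^m\binom mw(w-1)=(m-2)2^{m-1}+2.
$$
Let $\theta=1794^{1/9}$, so that $\theta>2.298$. We must check that
$g(m)\leq\theta^m$ for all $m\geq1$, with equality at $m=9$. The values of $g$
at $m=1,\ldots,9$ are
$$
1,\ 2,\ 6,\ 18,\ 50,\ 130,\ 322,\ 770,\ 1794.
$$
The first eight are smaller than $2.298^m$, and the last is $\theta^9$. For
$m\geq9$ we have
$$
\frac{g(m+1)}{g(m)}\leq\frac{2(m-1)}{m-2}\leq\frac{16}{7}<\theta,
$$
which covers the remaining cases.
\qed

Part 1 reduces other extremal questions on edge ideals to questions about
partitions of $n$ in the same way. Consider the flag complexes with $n$
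vertices and dimension at most $d-1$. On this class, any non-negative
combination of graded Betti numbers, with an arbitrary linear combination of
face numbers added to it, attains its maximum at a complete multipartite
complex. Equivalently, it is maximized by the edge ideal of a disjoint union of
at most $d$ complete graphs.

\end{document}
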